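# The capacity of partially oblivious channels

Claude

*Autonomous unpublished manuscript*

*Abstract*—A jammer may flip $pn$ bits of an $n$-bit codeword after learning an arbitrary $(1-\gamma)n$-bit function of it. Langberg showed that the rate $\gamma-H(p)$ is achievable against such a jammer when $\gamma>(2+H(p))/3$. We extend this range to $\gamma>(1+H(p))/2$ and prove converses. For $p\ge 0.3$ we determine the capacity for all $\gamma$ but one: it is $\gamma-H(p)$ above $\gamma=(1+H(p))/2$ and zero below. For every smaller $p$ we show that the capacity is $\gamma-H(p)$ on an explicit interval ending at $\gamma=1$.

We also give a lower bound for all $p$ and $\gamma$. Apart from one point of discontinuity for each $p$, it equals the capacity if the Gilbert–Varshamov bound is asymptotically tight.

## I. INTRODUCTION

A binary channel $W$ of block length $n$ maps an input $\mathbf x\in\{0,1\}^n$ to $\mathbf x\oplus\mathbf e$, where the error $\mathbf e$ is drawn from a distribution $W(\cdot|\mathbf x)$. It is a *$p$-channel* if the Hamming weight $\|\mathbf e\|$ never exceeds $pn$.

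An $[n,N]$ code consists of codewords $\mathbf x_1,\dots,\mathbf x_N$ and a decoder $\phi:\{0,1\}^n\to[N]$. Its rate is $\frac1n\log N$. Its error on $W$ is the probability that $\phi(\mathbf x_i\oplus\mathbf e)\ne i$ for a uniform message $i$. The capacity $\mathcal C(\mathcal W)$ of a family of channels is the supremum of the rates $R$ such that, for every $\varepsilon>0$ and all large $n$, some code of rate at least $R$ has error at most $\varepsilon$ on every $W\in\mathcal W$. Logarithms are binary, and $H$ denotes entropy.

### A. This work

Two families of $p$-channels are classical. If the error distribution may not depend on the codeword, the capacity is $1-H(p)$ [2]. If it may depend on the codeword arbitrarily, we get the family $\mathcal W_p$ of all $p$-channels. Its capacity is the best rate of codes with distance above $2pn$ (see [1]). This is zero for $p\ge1/4$, by the Plotkin bound, and is unknown for $p<1/4$.

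Langberg [1] introduced a scale of families between these two and bounded their capacity from below. We improve his bound and find the exact capacity over a large part of the scale.

### B. Oblivious channels

*Definition 1.1 ([1]):* A channel is *$\gamma$-oblivious* if there are at most $2^{(1-\gamma)n}$ different distributions among the $W(\cdot|\mathbf x)$. The family of $\gamma$-oblivious $p$-channels is $\mathcal W_{p,\gamma}$.

Throughout, $p\in(0,1/2)$ and
$$r=1-\gamma,\qquad c=1-H(p),\qquad \delta=2p(1-p),\qquad m=1-2p .$$
Let $\rho(p)=H\big(\tfrac12-\sqrt{\delta(1-\delta)}\big)$ be the first MRRW bound [5] at distance $\delta$. Our main result is the following.

*Theorem 1:* Let $\gamma_0=(1+H(p))/2$.

(a) If $p\ge 0.3$, then
$$\mathcal C(\mathcal W_{p,\gamma})=\begin{cases}\gamma-H(p),&\gamma>\gamma_0,\\ 0,&\gamma<\gamma_0.\end{cases}$$

(b) If $p\ge1/4$, the first case of (a) holds provided that $\gamma\ge H(p)+\rho(p)$, and the second holds provided that $\gamma<1-\rho(p)$.

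(c) If $p<1/4$, then $\mathcal C(\mathcal W_{p,\gamma})=\gamma-H(p)$ for all $\gamma\ge1-p^2/200$.

The achievability part is a case of a bound valid for all parameters. For $0\le w\le2p$ put
$$\mu(w)=H(p)-w-(1-w)H\Big(\frac{p-w/2}{1-w}\Big).$$
This function is continuous and strictly increasing, and $\mu(\delta)=H(\delta)-H(p)$. With $w_1=\min(2p,1/2)$, define
$$g(r)=\begin{cases}c-r,&0\le r\le\mu(\delta),\\ 1-H(w),&r=\mu(w),\ \ \delta\le w\le w_1,\\ 1-H(w_1),&r\ge\mu(w_1).\end{cases}$$
Let $\Gamma(p,\gamma)=g(r)$ if $g(r)>r$, and $\Gamma(p,\gamma)=1-H(w_1)$ otherwise.

*Theorem 2:* For all $p$ and $\gamma$, $\mathcal C(\mathcal W_{p,\gamma})\ge\Gamma(p,\gamma)$. In particular, $\mathcal C(\mathcal W_{p,\gamma})\ge\gamma-H(p)$ whenever $\gamma>(1+H(p))/2$.

Let $R^*(w)$ be the upper limit, as $n\to\infty$, of the best rate of codes with distance at least $wn$.

*Theorem 3:* Suppose that $R^*(w)=1-H(w)$ for all $w\in(0,1/2]$. Then $\mathcal C(\mathcal W_{p,\gamma})=\Gamma(p,\gamma)$ for all $p$ and all $\gamma$ with $g(r)\ne r$.

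Theorems 1 and 2 are unconditional. In the middle branch of $g$, with $\delta<w<w_1$, the value $g(r)$ strictly exceeds both $\gamma-H(p)$ and the Gilbert–Varshamov (GV) rate. So Theorem 2 also improves on [1] inside the range treated there, for instance at $p=0.05$, $\gamma=0.82$.

We do not prove $\mathcal C=\Gamma$ in general. At $\gamma=0$ that identity is itself the assertion that the GV bound is tight (with a lower limit in place of the upper limit).

### C. Previous results and connection to error exponents

Langberg [1] proved $\mathcal C(\mathcal W_{p,\gamma})\ge\gamma-H(p)$ for $\gamma>(2+H(p))/3$. Ruzomberka, Wang and Love [3] record this as the best known lower bound and the capacity as open. They also sketch an argument that the capacity is below $1-H(p)$ for some parameters. To our knowledge, no positive value of the capacity was known for any $\gamma<1$. When the jammer's observation comes from a small circuit [3] or a sufficiently noisy memoryless channel [4], the capacity can remain $1-H(p)$. Theorem 1 shows that an unrestricted observation instead costs one bit of rate per bit observed.

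Our converse concerns the error exponent of codes under uniform noise of weight at most $pn$. For the Binary Symmetric Channel (BSC), Barg and McGregor [9] and Burnashev [10] showed that the random coding exponent is optimal on an interval below the critical rate. They build on Litsyn's bounds on distance distributions [8], and theirs is the closest earlier work to our converse. A bound for the BSC only says that errors of *some* weight are harmful, and the argument in [10] uses the freedom to choose that weight. Our jammer needs a sharp bound at the one weight $pn$.

The MRRW bounds were improved in 2026 [13], [14], and the exact rate of Delsarte's program was found in [15]. We do not use these results. The known improvements of the binary GV bound are by polynomial factors [16], so the hypothesis of Theorem 3 remains open.

### D. Proof techniques, safe codes, and large lists

Let $\mathcal B$ be the Hamming ball of radius $pn$ around $\mathbf 0$.

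*Definition 1.2:* An error $\mathbf e\in\mathcal B$ *disturbs* a word $\mathbf x$ of a set $C\subseteq\{0,1\}^n$ if another word of $C$ is within distance $pn$ of $\mathbf x\oplus\mathbf e$. The set is *$\beta$-safe* if each of its words is disturbed by at most a $\beta$ fraction of $\mathcal B$. Let $E(R)$ be the supremum of the $E$ such that $2^{-En}$-safe sets of size at least $2^{Rn}$ exist for infinitely many $n$.

A jammer can prepare $2^{rn}$ random errors and use whichever one harms the transmitted codeword. Hence a rate $R$ below capacity satisfies $E(R)\ge r$, and we aim to show that $E(R)\le c-R$. We count triples made of two codewords and a word at distance $pn$ from both. A linear programming argument shows that there are as many triples as in a random code.

The difficulty is that the triples might pile up on a few received words with exponentially large lists. We exclude this by an entropy inequality for three members of a list. The argument has a parameter $\lambda\in(0,1/2]$ and leads to the following single-letter quantity.

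*Definition 1.3:* Let $\Lambda$ be the law of a pair of bits $(X,Y)$, where $\Pr[Y=1]=\lambda$ and $X$ is obtained by flipping $Y$ with probability $p$. Put $\alpha=\Pr[X=1]=p+\lambda m$.

A random variable $M\in[0,1]$ is *admissible* if it can be coupled with $Y$ so that $\mathbb E[M|Y=0]=p$ and $\mathbb E[M|Y=1]=1-p$. Given $M$, let $X_1,X_2,X_3$ be independent Bernoulli$(M)$ bits. For $j\le3$, let $h_j(M)$ be the maximum of $H(Y'|X_1,\dots,X_j)$ over bits $Y'$ such that $(X_i,Y')$ has law $\Lambda$ for each $i\le j$. Put $I_j=H(\lambda)-h_j$, so that $I_1=H(\alpha)-H(p)$, and
$$\Delta=\sup_{M\text{ admissible}}\big(2I_2-I_3-I_1\big).$$

*Theorem 4:* Let $p$ and $\lambda$ be rational. Define $v>0$ and $\tau<\alpha$ by
$$v^2+\delta v=\lambda(1-\lambda)m^2,\qquad \tau(1-\tau)=v^2,$$
and let $\eta=H(\alpha)-H(p)-H(\tau)$. If $v\le\delta$ and $\eta>\Delta$, then $E(R)\le c-R$ for all $R\in(c-\eta,\,c)$.

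Section II contains three general lemmas. Sections III and IV prove Theorems 2 and 4. The Appendix checks the hypotheses of Theorem 4 and deduces Theorems 1 and 3.

## II. PRELIMINARIES

Let $K=\lfloor2^{rn}\rfloor$. Expanding in two ways the entropy of two Bernoulli$(p)$ bits that differ with probability $w$ gives
$$H(w)-\mu(w)=pH\Big(\frac w{2p}\Big)+(1-p)H\Big(\frac w{2(1-p)}\Big)\le H(p),\tag{1}$$
with equality only at $w=\delta$. Thus $g(r)\ge c-r$.

Let $\overline{\mathcal C}(p,\gamma)$ be the upper limit, as $n\to\infty$, of the best rate of codes with error at most $1/8$ on all of $\mathcal W_{p,\gamma}$. It bounds the capacity from above and is nonincreasing in $p$.

*Lemma 2.1:* If $E(R)<r$, then $\overline{\mathcal C}(p,\gamma)\le R$. If $\overline{\mathcal C}(p,\gamma)<r$, then $\mathcal C(\mathcal W_{p,\gamma})=\mathcal C(\mathcal W_p)$.

*Proof:* Take an $[n,N]$ code with error at most $1/8$. The noiseless channel shows that at most $N/4$ messages share their codeword with another message. Call one of the remaining messages *weak* if at least a $1/K$ fraction of the errors in $\mathcal B$ cause it to be decoded wrongly.

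Draw $K$ independent uniform errors from $\mathcal B$. For each weak message, one of them causes a decoding failure with probability at least $1/2$. Fix a choice that works for half of the weak messages, and let the channel apply to each codeword a harmful error from this collection if there is one, and the first error otherwise. This channel is in $\mathcal W_{p,\gamma}$, so at most $N/4$ messages are weak.

We are left with a set $C$ of at least $N/2$ distinct codewords, none of them weak. If a word $\mathbf y$ has $L\ge2$ words of $C$ within distance $pn$, the decoder is wrong for at least $L/2$ of them. So the average fraction of errors disturbing a word of $C$ is at most $2/K$. By Markov's inequality, half of $C$ forms a $(4/K)$-safe set. This proves the first claim.

Under the second hypothesis, every long code with error at most $1/8$ has $N\le K$. On the codewords of such a code, each $p$-channel agrees with a channel in $\mathcal W_{p,\gamma}$. ∎

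The next lemma is a version of the straight-line bound of Shannon, Gallager and Berlekamp [7].

*Lemma 2.2:* Let $0<R'<R<c$, $\theta=(c-R)/(c-R')$ and $0<E<E(R)$. Then there are $2^{-(E/\theta-o(1))n}$-safe sets of size at least $2^{(R'-o(1))n}$ for infinitely many $n$. These $n$ can be taken divisible by any fixed integer.

*Proof:* Let $C$ be a $2^{-En}$-safe set of length $n$ and size at least $2^{Rn}$. Write $n=n_1+n_2$, where $n_2=\theta n+O(1)$ has the required divisibility. The balls $\mathcal B_1,\mathcal B_2$ of radii $pn_1,pn_2$ in the two blocks satisfy $\mathcal B_1\times\mathcal B_2\subseteq\mathcal B$ and $|\mathcal B_1||\mathcal B_2|=2^{-o(n)}|\mathcal B|$.

Hence, for each $\mathbf x\in C$, at least half of the $\mathbf e_1\in\mathcal B_1$ are *good*, meaning that $(\mathbf e_1,\mathbf e_2)$ disturbs $\mathbf x$ for at most a fraction $\beta=2^{-En+o(n)}$ of the $\mathbf e_2\in\mathcal B_2$. By averaging, some $\mathbf u\in\{0,1\}^{n_1}$ differs by a good error from the prefixes of at least
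$$|C||\mathcal B_1|2^{-n_1-1}\ge2^{(R'-o(1))n_2}$$
words of $C$.

All these prefixes are within distance $pn_1$ of $\mathbf u$. So if $\mathbf e_2$ moves the suffix of one such word $\mathbf x$ to within distance $pn_2$ of the suffix of another, then $(\mathbf e_1,\mathbf e_2)$ disturbs $\mathbf x$, where $\mathbf e_1$ is the good error of $\mathbf x$. Since $\beta<1$, the suffixes are distinct, and they form a $\beta$-safe set. ∎

The last lemma is an energy increment argument in the spirit of correlation rounding [12].

*Lemma 2.3:* Every nonempty $\mathcal L\subseteq\{0,1\}^n$ has a subset $\mathcal L'$ of size at least $2^{-\sqrt n}|\mathcal L|$ with the following property. If $\bar{\mathbf x}\in[0,1]^n$ is the centroid of $\mathcal L'$ and $\mathbf X_1,\mathbf X_2$ are independent and uniform in $\mathcal L'$, then
$$\mathbb E\,\big|\langle\mathbf X_1,\mathbf X_2\rangle-\|\bar{\mathbf x}\|_2^2\big|\le2n^{3/4}.$$

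*Proof:* Choose $\mathcal L'$ to maximize $\log|\mathcal L'|+n^{-1/2}\|\bar{\mathbf x}\|_2^2$. The size bound follows by comparison with $\mathcal L$.

Split $\mathcal L'$ into two parts with proportions $q_i$ and centroids $\bar{\mathbf x}_i$. Maximality gives $\|\bar{\mathbf x}_i\|_2^2-\|\bar{\mathbf x}\|_2^2\le\sqrt n\log(1/q_i)$. Averaging over the two parts, $\sum_iq_i\|\bar{\mathbf x}_i-\bar{\mathbf x}\|_2^2\le\sqrt n$.

For $\mathbf h\in[0,1]^n$, split by the sign of $\langle\mathbf x-\bar{\mathbf x},\mathbf h\rangle$. Then
$$\mathbb E|\langle\mathbf X_1-\bar{\mathbf x},\mathbf h\rangle|=\sum_iq_i|\langle\bar{\mathbf x}_i-\bar{\mathbf x},\mathbf h\rangle|\le n^{3/4}.$$
Apply this to both terms of $\langle\mathbf X_1-\bar{\mathbf x},\mathbf X_2\rangle+\langle\mathbf X_2-\bar{\mathbf x},\bar{\mathbf x}\rangle$. ∎

## III. PROOF OF THEOREM 2

We follow the random coding scheme of [1], with two changes. We set aside codewords that have close neighbors, as in Gallager's expurgation [11]. We also replace the concentration inequality of [1] by exposing the codewords one at a time, as in [2].

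If $g(r)\le r$ or $r\ge\mu(w_1)$, the claim is the GV bound. Otherwise fix $R\in(r,g(r))$. Let $w=0$ if $r\le\mu(\delta)$, and $w=\mu^{-1}(r)$ otherwise. For $\mathbf e\in\mathcal B$ put
$$S_{\mathbf e}=\{\mathbf z:\ \|\mathbf z\|\ge wn,\ \|\mathbf z\oplus\mathbf e\|\le pn\}.$$

*Lemma 3.1:* $|S_{\mathbf e}|\le2^{(1-g(r)-r)n}$.

*Proof:* For $w=0$ this is the bound $|\mathcal B|\le2^{H(p)n}$. For $w>\delta$, define positive $a,b$ by
$$ab=\frac{w/2}{1-p-w/2},\qquad \frac ba=\frac{w/2}{p-w/2}.$$
Then $a\le1\le b$, the second inequality because $w\ge\delta$. Therefore
$$|S_{\mathbf e}|\le\sum_{\mathbf z}a^{\|\mathbf z\oplus\mathbf e\|-pn}\,b^{\|\mathbf z\|-wn}=a^{-pn}b^{-wn}(1+ab)^{n-\|\mathbf e\|}(a+b)^{\|\mathbf e\|}.$$
As $a+b\ge1+ab$, we may replace $\|\mathbf e\|$ by $pn$. By (1), the result is $2^{(H(w)-\mu(w))n}$. ∎

Choose $N=\lceil2^{Rn}\rceil$ independent uniform codewords, and decode to a nearest codeword. Call a message *crowded* if another codeword is at distance less than $wn$ from its own. If $w=0$ there are none. Otherwise $R<1-H(w)$, so with probability $1-o(1)$ there are $o(N)$ crowded messages.

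Let $A_{\mathbf e}$ be the set of $i$ such that $\mathbf x_i\oplus\mathbf x_j\in S_{\mathbf e}$ for some $j\ne i$. An uncrowded message outside $A_{\mathbf e}$ is decoded correctly under the error $\mathbf e$.

Given $\mathbf x_1,\dots,\mathbf x_{i-1}$, the probability that such a $j<i$ exists is at most $q=N2^{-(g(r)+r)n}$. So the number of $i$ with such a $j<i$ is stochastically dominated by a binomial variable with parameters $N,q$. It reaches $t=\lceil6Nq\rceil+2n$ with probability at most $(eNq/t)^t\le2^{-2n}$. The same holds for $j>i$, by exposing the codewords in reverse order. A union bound gives a code with $o(N)$ crowded messages and $|A_{\mathbf e}|\le2t$ for all $\mathbf e\in\mathcal B$.

A channel in $\mathcal W_{p,\gamma}$ splits the messages into at most $K$ classes, each with one error distribution. Within a class, the expected number of uncrowded messages decoded wrongly is at most $2t$. The error is thus at most $o(1)+2tK/N$, which tends to zero because $r<R<g(r)$.

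Finally, if $\gamma>(1+H(p))/2$, then $g(r)\ge c-r>r$. This gives the last assertion of Theorem 2. ∎

## IV. PROOF OF THEOREM 4

Assume that $pn$, $\lambda n$ and $p\lambda n$ are integers. Let $\mathcal X$ and $\mathcal Y$ be the sets of words of weight $\alpha n$ and $\lambda n$. Call $\mathbf x\in\mathcal X$ and $\mathbf y\in\mathcal Y$ *adjacent* if $\|\mathbf x\oplus\mathbf y\|=pn$. This is equivalent to their joint type being $\Lambda$.

For $\mathbf x,\mathbf x'\in\mathcal X$ let $k(\mathbf x,\mathbf x')=\frac12\|\mathbf x\oplus\mathbf x'\|$. Let $Z_1$ be the number of neighbors of a word of $\mathcal X$. Let $Z_2(k)$ be the number of common neighbors of two words with $k(\mathbf x,\mathbf x')=k$. Then $Z_1\le2^{h_1n}$ and $Z_1/|\mathcal Y|=2^{-I_1n+o(n)}$.

For $D\subseteq\mathcal X$, let $L(\mathbf y)$ be the number of neighbors of $\mathbf y$ in $D$. The quantity we estimate is
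$$\Phi=\sum_{\mathbf y\in\mathcal Y}L(\mathbf y)(L(\mathbf y)-1)=\sum_{\mathbf x\ne\mathbf x'\in D}Z_2(k(\mathbf x,\mathbf x')).$$
We first pass to such a set $D$ by Elias–Bassalygo averaging.

*Lemma 4.1:* If $C$ is $\beta$-safe, there is $D\subseteq\mathcal X$ with $|D|\ge|C||\mathcal X|2^{-n-1}$ in which every word has at most $2(n+1)\beta Z_1$ neighbors $\mathbf y$ with $L(\mathbf y)\ge2$.

*Proof:* Fix $\mathbf x\in C$. Choose $\mathbf u$ uniformly at distance $\alpha n$ from $\mathbf x$. Then choose $\mathbf y$ uniformly among the words at distance $pn$ from $\mathbf x$ and $\lambda n$ from $\mathbf u$. By symmetry, $\mathbf x\oplus\mathbf y$ is uniform among words of weight $pn$, so it disturbs $\mathbf x$ with probability at most $(n+1)\beta$.

For at least half of the choices of $\mathbf u$, the conditional probability is at most $2(n+1)\beta$. Some $\mathbf u$ is such a choice for at least $|C||\mathcal X|2^{-n-1}$ words $\mathbf x$. Translate these words by $\mathbf u$. ∎

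We use standard facts about the Johnson scheme [5], [6] and orthogonal polynomials [17]. Let $\pi$ be the law of $k(\mathbf x,\mathbf x')$ for independent uniform $\mathbf x,\mathbf x'\in\mathcal X$. Let $Q_0,\dots,Q_{\alpha n}$ be its orthogonal (Hahn) polynomials, normalized by $Q_i(0)=1$. They satisfy $1/\mathbb E_\pi Q_i^2=\binom ni-\binom n{i-1}$. A nonnegative combination of them is called *positive definite*.

- **(J1)** Products of positive definite functions are positive definite. For positive definite $f$, $\sum_{\mathbf x,\mathbf x'\in D}f(k(\mathbf x,\mathbf x'))\ge|D|^2\,\mathbb E_\pi f$.
- **(J2)** The zeros of $Q_j$ are simple and lie in $(0,\alpha n)$, and any two are separated by an integer. If $z$ is the smallest, then $Q_j(k)/(z-k)$ is a positive combination of $Q_0,\dots,Q_{j-1}$, by interlacing and the Christoffel–Darboux formula.
- **(J3)** The unit vector $u_k=Q_j(k)\sqrt{\pi(k)/\mathbb E_\pi Q_j^2}$ satisfies $s_{k-1}u_{k-1}+s_ku_{k+1}=d_ku_k$. Here $b_k=(\alpha n-k)((1-\alpha)n-k)$, $s_k=(k+1)\sqrt{b_k}$, $s_{-1}=0$, and $d_k=b_k+k^2-j(n+1-j)$.

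The next lemma uses a polynomial of MRRW type to count close pairs, as in [8]. The additional step is to compare that polynomial with $Z_2$ at every distance.

*Lemma 4.2:* If $v\le\delta$ and $|D|\ge2^{R_Dn}$ for a constant $R_D>H(\tau)$, then $\Phi\ge2^{-I_1n-o(n)}|D|^2Z_1$.

*Proof:* Let $j=\lceil\tau n\rceil$ and $\kappa_0=p(1-p)=\delta/2$. Fix a small $\xi>0$ and put $k_1=\lfloor(\kappa_0-\xi)n\rfloor$. Define
$$\sigma(k)=\binom{pn}k\binom{(1-p)n}k\Big/\binom n{pn},\qquad \zeta_k=\sqrt{\sigma(k+1)/\sigma(k)} .$$
By (1), $\sigma(k)\ge2^{-\xi'n}$ when $|k-\kappa_0n|\le2\xi n$ and $n$ is large, where $\xi'\to0$ as $\xi\to0$.

*Step 1: growth of $u_k$.* Write $\kappa=k/n$ and
$$t=\kappa_0-\kappa,\qquad V=(p-\kappa)(1-p-\kappa)=\kappa^2+t,\qquad S=V+\kappa^2,$$
$$U=(\alpha-\kappa)(1-\alpha-\kappa)=V+\delta v+v^2 .$$
Uniformly for $\kappa\le\kappa_0+\xi$, the quantities $d_k$, $s_k$ and $s_k\zeta_k+s_{k-1}/\zeta_{k-1}$, divided by $n^2$, approach $S+\delta v$, $\kappa\sqrt U$ and $S\sqrt{U/V}$ respectively. (The term with index $-1$ is absent.) For $t>0$ we have $S\ge t$, and so
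$$(S+\delta v)^2V-S^2U=\delta vSt+v^2\big(4V(\kappa_0^2-\kappa^2)-t^2\big)>vt^2(\delta-v)\ge0 .$$
Hence $d_k\ge s_k\zeta_k+s_{k-1}/\zeta_{k-1}$ for all $k\le k_1$ when $n$ is large. Induction in (J3) gives $u_{k+1}\ge\zeta_ku_k>0$ for these $k$. Since $u_{k_1}\le1$,
$$u_k^2\le\sigma(k)/\sigma(k_1)\qquad(k\le k_1).\tag{2}$$
By (J2), the smallest zero $z$ of $Q_j$ exceeds $k_1$.

*Step 2: $z\le(\kappa_0+\xi)n$.* We have $S+\delta v-2\kappa\sqrt U=(\sqrt U-\kappa)^2-v^2$. The function $\sqrt U-\kappa$ is strictly decreasing and equals $v$ at $\kappa_0$. So for some constant $\omega>0$, we have $d_k\le(2-\omega)\min(s_{k-1},s_k)$ whenever $\kappa\in[\kappa_0+\xi/2,\kappa_0+\xi]$.

Suppose $u_k$ were positive on this range. The ratios $q_k=u_{k+1}/u_k$ would satisfy $q_k\le2-\omega-1/q_{k-1}\le\min(2,\,q_{k-1}-\omega)$. They would become negative after boundedly many steps, a contradiction.

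*Step 3: the polynomial.* Put $T(k)=Q_j(k)/(z-k)$ and
$$f=TQ_j+T^2=(z+1-k)\,T^2 .$$
Then $f$ is positive definite, $\mathbb E_\pi f=\mathbb E_\pi T^2$, and $f(k)\le0$ for $k\ge z+1$. By Cauchy–Schwarz, $T(0)^2\le\binom n{j-1}\mathbb E_\pi T^2$. Thus $f(0)\le(n+1)2^{H(\tau)n}\,\mathbb E_\pi f$, and (J1) gives
$$\sum_{\mathbf x\ne\mathbf x'\in D}f(k(\mathbf x,\mathbf x'))\ge\tfrac12|D|^2\,\mathbb E_\pi f.\tag{3}$$

For every $k$ we have $\pi(k)f(k)\le(n+1)\mathbb E_\pi f$. For $k<k_1$ we also have $T(k)^2\le Q_j(k)^2$. Since $\mathbb E_\pi T^2\ge n^{-2}\mathbb E_\pi Q_j^2$, this gives $\pi(k)f(k)\le(n+1)n^2u_k^2\,\mathbb E_\pi f$. Using (2) for $k<k_1$ and the first bound for larger $k$,
$$\pi(k)f(k)\le2^{\xi'n+o(n)}\sigma(k)\,\mathbb E_\pi f\qquad(k\le z+1).\tag{4}$$

*Step 4: comparison with $Z_2$.* By double counting, $\pi(k)Z_2(k)|\mathcal Y|/Z_1^2$ is the probability that two independent uniform neighbors of a fixed $\mathbf y$ have $k(\mathbf x,\mathbf x')=k$. Each neighbor flips a uniform $p$-fraction of the ones of $\mathbf y$ and, independently, a uniform $p$-fraction of its zeros. Keep only the outcomes in which the first block contributes $\lfloor\lambda k\rfloor$ to $k$. This shows that the probability is at least $2^{-o(n)}\sigma(k)$ for $k\le z+1$.

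Together with (4), and the sign of $f$ beyond $z+1$, we obtain for all $k$
$$f(k)\le2^{\xi'n+o(n)}\,\mathbb E_\pi f\cdot Z_2(k)|\mathcal Y|/Z_1^2 .$$
Substitute this into (3) and let $\xi\to0$. ∎

We now show that large lists cannot account for $\Phi$. This step takes the place of the second moment estimates in [9].

*Lemma 4.3:* Let $E>\Delta$ be a constant. If every word of $D$ has at most $2^{-En}Z_1$ neighbors $\mathbf y$ with $L(\mathbf y)\ge2$, then $\Phi\le2^{-En+o(n)}|D|Z_1$.

*Proof:* Call $\mathbf y$ *heavy* if $L(\mathbf y)\ge2^{n^{2/3}}$. The other words contribute at most $2^{n^{2/3}}2^{-En}|D|Z_1$ to $\Phi$. So it suffices to derive a contradiction, for large $n$, from the assumption that heavy words exist and contribute at least $\Phi/2$.

For each heavy $\mathbf y$, apply Lemma 2.3 to its neighbors in $D$, obtaining a set $\mathcal L_{\mathbf y}$. Choose a heavy $\mathbf Y$ with probability proportional to $|\mathcal L_{\mathbf Y}|^2$. Given $\mathbf Y$, choose $\mathbf X_1,\mathbf X_2,\mathbf X_3$ independently and uniformly in $\mathcal L_{\mathbf Y}$. Let $M_{\mathbf y}$ be a uniformly random coordinate of the centroid of $\mathcal L_{\mathbf y}$. It is admissible, as is seen by coupling it with the same coordinate of $\mathbf y$.

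*Two codewords.* Write $k=k(\mathbf X_1,\mathbf X_2)$. The triple $(\mathbf X_1,\mathbf X_2,\mathbf Y)$ is uniform on a set of size at least $2^{-2\sqrt n-1}\Phi$. Also $\Pr[\mathbf X_1=\mathbf X_2]=o(1)$. Gibbs' inequality, applied conditionally on $\mathbf X_1\ne\mathbf X_2$, therefore gives
$$H(\mathbf X_1,\mathbf X_2)+\mathbb E\log Z_2(k)\le\log\Phi+o(n).$$
Subtracting, $H(\mathbf Y|\mathbf X_1,\mathbf X_2)\ge\mathbb E\log Z_2(k)-o(n)$.

For $k\le pn$ we have
$$Z_2(k)=\sum_i\binom ki^2\binom{\alpha n-k}{(1-p)\lambda n-i}\binom{(1-\alpha)n-k}{p\lambda n-i}.$$
By Stirling's formula, $\frac1n\log Z_2(k)=\psi(k/n)+o(1)$ uniformly, for a continuous function $\psi$ on $[0,p]$. Maximizing over $i$ is the same problem as the one defining $h_2$, so $h_2(M)=\psi(\mathbb E[M(1-M)])$. By Lemma 2.3, given $\mathbf Y=\mathbf y$, the ratio $k/n$ is within $2n^{-1/4}$ of $\mathbb E[M_{\mathbf y}(1-M_{\mathbf y})]$ in mean. Hence
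$$H(\mathbf Y|\mathbf X_1,\mathbf X_2)\ge n\,\mathbb E\,h_2(M_{\mathbf Y})-o(n).\tag{5}$$

*Three codewords.* Let $Z_3$ be the number of common neighbors of $\mathbf X_1,\mathbf X_2,\mathbf X_3$. Condition on $\mathbf Y=\mathbf y$, and let $\mathbf Y'$ be a uniform common neighbor. At a uniformly random coordinate, the bits of $\mathbf X_1,\mathbf X_2,\mathbf X_3,\mathbf Y'$ satisfy the conditions of Definition 1.3 for $M_{\mathbf y}$. Subadditivity of entropy gives $\mathbb E[\log Z_3\,|\,\mathbf Y=\mathbf y]\le nh_3(M_{\mathbf y})$. Therefore
$$H(\mathbf Y|\mathbf X_1,\mathbf X_2,\mathbf X_3)\le\mathbb E\log Z_3\le n\,\mathbb E\,h_3(M_{\mathbf Y}).\tag{6}$$

*One codeword.* The $\mathbf X_i$ are independent and identically distributed given $\mathbf Y$, so
$$I(\mathbf X_2;\mathbf Y|\mathbf X_1)=H(\mathbf X_2|\mathbf X_1)-H(\mathbf X_2|\mathbf Y)\ge H(\mathbf X_3|\mathbf X_1,\mathbf X_2)-H(\mathbf X_3|\mathbf Y)=I(\mathbf X_3;\mathbf Y|\mathbf X_1,\mathbf X_2).$$
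Rearranging, and using (5), (6) and the definition of $\Delta$,
$$H(\mathbf Y|\mathbf X_1)\ge2H(\mathbf Y|\mathbf X_1,\mathbf X_2)-H(\mathbf Y|\mathbf X_1,\mathbf X_2,\mathbf X_3)\ge n(h_1-\Delta)-o(n).$$
But given $\mathbf X_1$, the word $\mathbf Y$ takes at most $2^{-En}Z_1\le2^{(h_1-E)n}$ values. This contradicts $E>\Delta$. ∎

To finish, suppose that $E(R)>c-R$ for some $R\in(c-\eta,c)$. Choose $R'\in(c-\eta,R)$ with $c-R'>\Delta$. Lemmas 2.2 and 4.1 give a constant $E>c-R'$ and, for infinitely many $n$, a set $D$ that satisfies the hypothesis of Lemma 4.3 and has size at least $2^{(R'-1+H(\alpha)-o(1))n}$. Since $R'-1+H(\alpha)>H(\tau)$, Lemma 4.2 applies as well. Together they give
$$2^{-(c-R')n-o(n)}\le\frac{\Phi}{|D|Z_1}\le2^{-En+o(n)},$$
a contradiction. This proves Theorem 4. ∎

## V. CONCLUSION

For $p\ge0.3$, the capacity of $\mathcal W_{p,\gamma}$ falls linearly with the jammer's information until it reaches half of the Shannon capacity, and then drops to zero. We have not determined its value at the jump.

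For $1/4\le p<0.3$, at most an interval around the jump remains open. At $p=1/4$ it is roughly $0.882\le\gamma\le0.929$. For $p<1/4$ most values of $\gamma$ remain open, and we have not optimized the constant in Theorem 1(c). Theorem 3 shows that, away from the jump, all these gaps would be closed by a proof that the GV bound is tight.

## APPENDIX

In Sections A and B, all entropies, as well as $c$, $\rho$, $\eta$ and $\Delta$, are measured in nats.

### A. The hypotheses of Theorem 4 for $p\ge1/4$

*Lemma A.1:* Let $p\ge1/4$ and $\lambda=1/2$. Then $v\le\delta$ and $\eta=c-\rho(p)>m^2/6\ge\Delta$. If $p\ge0.3$, then also $\rho(p)<c/2$.

*Proof:* Here $m\le1/2$, $\alpha=1/2$, $v=m^2/2\le\delta$ and $H(\tau)=\rho(p)$. The function $J(x)=\ln2-H(\frac{1-x}2)$ has $J''\ge1$, so $c=J(m)\ge m^2/2$. Moreover,
$$\frac{H(\tau)}{m^2}\le\frac{\sqrt\tau\,\ln(e/\tau)}{2\sqrt{1-\tau}},$$
and the right side increases for $\tau<1/e$. For $m\le0.5$ we have $\tau<0.016$, and the right side is below $0.328$. For $m\le0.4$ we have $\tau<0.0065$, and it is below $0.245$. This proves all the claims except the bound on $\Delta$.

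Let $M$ be admissible and write bits as $\pm1$. Put $w=\Pr[X_1\ne X_2]$, so that $w\le\delta=(1-m^2)/2$. Define $h$ by $\tanh2h=m/(1-w)$, and put $t=\tanh h$, $s=t^2$ and $d=m-t$. Then $d\ge0$ and $s\le1/4$.

The bit $Y'$ with $\Pr[Y'=y|X_1,X_2]\propto e^{hy(X_1+X_2)}$ satisfies the constraints of Definition 1.3. Hence
$$I_2\le2hm-(1-w)\ln\cosh2h .$$
The three bits $X_i$ are all equal with probability $1-3w/2$. Bounding $H(Y'|X_1,X_2,X_3)$ by the cross-entropy against the law proportional to $e^{hy(X_1+X_2+X_3)}$ gives
$$I_3\ge3hm-(1-\tfrac{3w}2)\ln\cosh3h-\tfrac{3w}2\ln\cosh h .$$
Expanding $J$ around $t$ gives $I_1\ge hm-\ln\cosh h+d^2/2$. Combining these bounds,
$$2I_2-I_3-I_1\le(1-\tfrac{3w}2)\ln(1+3s)-2(1-w)\ln(1+s)-\tfrac w2\ln(1-s)-\tfrac{d^2}2 .$$
Since $w=\frac{1-s}2-\frac{d(1+s)}{2t}$, the right side equals $F_0(s)+\frac{d(1+s)}{2t}F_1(s)-\frac{d^2}2$, where
$$F_0=\tfrac{1+3s}4\ln(1+3s)-(1+s)\ln(1+s)-\tfrac{1-s}4\ln(1-s),$$
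$$F_1=\tfrac32\ln(1+3s)-2\ln(1+s)+\tfrac12\ln(1-s).$$

We have $F_0(0)=F_0'(0)=0$ and $F_0''\le\frac5{4(1+s)}-\frac14\le1$, so $F_0\le s^2/2$. Next, $F_1(0)=0$. Using $1+2s-3s^2\le4/3$ and $s\le1/4$,
$$F_1'=\frac2{(1+s)^2}\Big(1-\frac{4s}{1+2s-3s^2}\Big)\le\frac{2(1-3s)}{(1+s)^2}\le\Big(\frac{2s-8s^2/3}{1+s}\Big)'.$$
Thus $(1+s)F_1\le2s(1-\frac43s)$, and
$$2I_2-I_3-I_1\le\frac{s^2}2+dt\Big(1-\frac43s\Big)-\frac{d^2}2=\frac{m^2-(t-2d-2t^3)^2-s^2(1-4s)}6\le\frac{m^2}6 .\qquad∎$$

### B. The hypotheses of Theorem 4 for $p<1/4$

*Lemma B.1:* Let $p<1/4$, $\ell=\ln(1/p)$ and $p^2/(61\ell)\le\lambda\le p^2/(60\ell)$. Then $v\le\delta$, $\eta>\Delta$ and $\eta>p^2/200$.

*Proof:* Let $M$ be admissible, and let $P$ be the law of $(X_1,X_2)\in\{0,1\}^2$. Choose $b>0$ so that the tilted law $P_b\propto Pe^{b(x_1+x_2)}$ has marginals Bernoulli$(1-p)$. Put $G=1+(e^b-1)M$. The Donsker–Varadhan inequality gives
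$$I_j\ge\lambda\,D(P_{X_1\dots X_j|Y'=1}\,\|\,P_{X_1\dots X_j})\ge\lambda\big(jb(1-p)-\ln\mathbb EG^j\big),$$
where $Y'$ attains $h_j$ and $D(\cdot\|\cdot)$ is relative entropy.

We have $P_b/P\le1/P(1,1)\le\alpha^{-2}$ and $\lambda\le\alpha^2$. So $\Pr[Y'=1|X_1,X_2]=\lambda P_b/P$ defines a valid choice in Definition 1.3 for $j=2$. Bounding the divergence given $Y'=0$ by the $\chi^2$ divergence,
$$I_2\le\lambda D(P_b\|P)+\frac{\lambda^2(\alpha^{-2}-1)}{1-\lambda}\le\lambda\big(2b(1-p)-\ln\mathbb EG^2\big)+\frac{\lambda^2}{p^2}.$$
Consequently,
$$2I_2-I_3-I_1\le\lambda\ln\frac{\mathbb EG\;\mathbb EG^3}{(\mathbb EG^2)^2}+\frac{2\lambda^2}{p^2}.$$

Now $\mathbb E[MG]\,\mathbb EG-\alpha\,\mathbb EG^2=(e^b-1)\operatorname{Var}M\ge0$. Hence $1-p=e^b\mathbb E[MG]/\mathbb EG^2\ge\alpha e^b/\mathbb EG$, which gives $G/\mathbb EG\le(1-p)/p$. If $V$ is the variance of $G/\mathbb EG$, it follows that
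$$\frac{\mathbb EG\;\mathbb EG^3}{(\mathbb EG^2)^2}\le\frac{1+\frac{1+p}pV}{(1+V)^2}\le\frac{(1+p)^2}{4p}.$$
Writing $A=\ln\frac{(1+p)^2}{4p}$, we have shown that $\Delta\le\lambda A+2\lambda^2/p^2$.

Taylor's theorem gives $I_1\ge\lambda m\ln\frac{1-p}p-\lambda^2/(8p^2)$. Using $\ln x\le x/e$,
$$m\ln\frac{1-p}p-A\ge\ln4+\ln(1-p)-2\ln(1+p)-\frac{2(1-p)}e>0.1 ,$$
because the middle expression decreases in $p$ and exceeds $0.1$ at $p=1/4$.

Next, $v\le\lambda m^2/\delta\le\lambda/(2p)\le\delta$, and so $\tau\le\lambda^2/(3p^2)$. Since $\ell>1.386$, we have $\lambda/p^2<0.0121$ and
$$\frac{H(\tau)}\lambda\le\frac{\ln(3e\cdot61^2\,\ell^2/p^2)}{180\,\ell}<0.059 .$$
Therefore
$$\eta=I_1-H(\tau)>\lambda(A+0.1-0.002-0.059)>\lambda(A+0.025)>\Delta .$$
Finally, $A-0.32\ell$ decreases on $(0,1/4]$ and is positive at $p=1/4$. Hence $\eta>0.32\,\ell\lambda>p^2/200$. ∎

### C. Proof of Theorem 1

We return to bits, which only increases $\eta$. Let $\eta_0(p)=c-\rho(p)$ for $p\ge1/4$, and $\eta_0(p)=p^2/200$ for $p<1/4$. The case $r=0$ is the theorem of [2], so let $r>0$.

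For rational $p$, Theorem 4 and Lemmas A.1 and B.1 give $E(R)\le c-R<r$ whenever $c-\min(r,\eta_0)<R<c$. By Lemma 2.1,
$$\overline{\mathcal C}(p,\gamma)\le c-\min(r,\eta_0(p)).\tag{7}$$
This extends to irrational $p$ by approximation from below, since $\overline{\mathcal C}$ is nonincreasing in $p$.

If $r\le\eta_0$ and $r<c/2$, then (7) matches Theorem 2. This proves (c) and the first half of (b).

If $p\ge1/4$ and $r>\max(c/2,\rho(p))$, then (7) gives $\overline{\mathcal C}\le\max(c-r,\rho(p))<r$. By Lemma 2.1 the capacity equals $\mathcal C(\mathcal W_p)=0$. This completes (b).

For $p\ge0.3$ we have $\rho(p)<c/2$ by Lemma A.1. The extra conditions in (b) then hold automatically, which proves (a). ∎

### D. Proof of Theorem 3

We first note that
$$E(R)\le\mu(w)\qquad\text{if }0<w<2p\text{ and }R>R^*(w).\tag{8}$$
Indeed, a long code of rate at least $R$ contains two words at some distance $d<wn$. Each of them is disturbed by at least
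$$\binom d{\lceil d/2\rceil}\binom{n-d}{\lfloor pn\rfloor-\lceil d/2\rceil}=2^{-\mu(d/n)n-o(n)}|\mathcal B|$$
errors, and $\mu$ is increasing.

Assume now that $R^*(w)=1-H(w)$. The case $r=0$ is again [2]. For $r>0$ we show that $\overline{\mathcal C}(p,\gamma)\le g(r)$.

Let $r\le\mu(\delta)$ and $c-r<R<c$. For $R'\in(1-H(\delta),R)$, Lemma 2.2 and (8) give $E(R)\le\mu(\delta)(c-R)/(c-R')$. Letting $R'$ decrease to $1-H(\delta)=c-\mu(\delta)$ gives $E(R)\le c-R<r$.

If instead $r>\mu(\delta)$, then $g(r)=1-H(w)$ for some $w\le w_1$ with $\mu(w)\le r$. Given $R>g(r)$, choose $w'<w$ with $1-H(w')<R$. By (8), $E(R)\le\mu(w')<r$.

In both cases Lemma 2.1 gives $\overline{\mathcal C}\le g(r)$. If $g(r)>r$, this matches Theorem 2. If $g(r)<r$, then Lemma 2.1 gives $\mathcal C(\mathcal W_{p,\gamma})=\mathcal C(\mathcal W_p)=1-H(w_1)$. ∎
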